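# Rotation Numbers of Piecewise Fuchsian Homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a discrete group $\Gamma$ of orientation-preserving isometries of the hyperbolic plane, we study the circle homeomorphisms that are glued from finitely many elements of $\Gamma$, with no condition at the break points. If $\Gamma$ is cocompact, their rotation numbers are exactly the rational numbers and the real quadratic irrationals. Otherwise, each of them has a periodic point, which extends the Ghys–Sergiescu theorem on Thompson's group $T$. As an application, we show that in the second case no surface group acts by such homeomorphisms with maximal Euler number.

## 1. Introduction

Let $\Gamma$ be a Fuchsian group and let $\mathcal P(\Gamma)$ be the group of orientation-preserving homeomorphisms of the ideal circle that are piecewise in $\Gamma$. An element of $\Gamma$ has either a fixed point on the circle or finite order, so its rotation number is rational. The problem treated in this article is to find the rotation numbers that appear after gluing.

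The first case is classical. By a remark of W. Thurston [CFP], the elements of $\mathcal P(\mathrm{PSL}_2\mathbb Z)$ with rational break points form Thompson's group $T$. É. Ghys and V. Sergiescu [GhS] proved that all rotation numbers in $T$ are rational. D. Calegari, V. Kleptsyn, and I. Liousse extended this to piecewise linear maps with rational data whose slopes are powers of one integer (see [Cal] and [BHM]). Via Minkowski's function, their theorem covers the whole of $\mathcal P(\mathrm{PSL}_2\mathbb Z)$.

For cocompact groups, we know only of examples. F. Dogru and S. Tabachnikov [DoT] found a quadratic irrational rotation number in the outer billiard about a regular right-angled polygon. Quadratic irrationals also appear in the piecewise linear models of surface groups due to É. Ghys [Ghy] and N. Hashiguchi [Has].

The corresponding problem for piecewise linear maps has been raised several times. D. Calegari [Cal] asked about rationality when the slopes are powers of one rational number. J. Belk, J. Hyde, and J. T. Moore [BHM] answered in the negative, conjectured that the degree is always at most $2$, and asked which values occur. We claim nothing about their setting, and we do not know of a place where the Fuchsian problem is stated in general.

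Our answer (Theorem 5.1) depends only on whether the quotient of the hyperbolic plane by $\Gamma$ is compact. *For every cocompact $\Gamma$, the rotation numbers in $\mathcal P(\Gamma)$ are all the real algebraic numbers of degree at most $2$, taken modulo $1$. For every other Fuchsian group, they are rational.*

We begin with the restrictions. Suppose that $f\in\mathcal P(\Gamma)$ has no periodic points. The pieces of its return maps near a point $x$ are elements of $\Gamma$ that move by a bounded distance certain points of the plane tending to $x$ (Lemma 3.2). This cannot happen in a cusp or in a funnel (Theorem 3.3). At a break point, it leaves only finitely many return maps up to rescaling, so the continued fraction of the rotation number is eventually periodic (Theorem 3.4). The distortion estimates we use are standard in the theory of circle maps. Deducing periodicity from finiteness goes back to Lagrange; for interval exchanges and circle maps, see [BoC] and [BHM].

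The examples come from the group generated by the reflections in the vertices of a right-angled polygon. They reach every real quadratic field inside every cocompact group (Corollary 4.4). They also show that the Milnor–Wood inequality is strict in $\mathcal P(\Gamma)$ when $\Gamma$ is not cocompact (Theorem 4.5). In the last section, we pass from one irrational number in a quadratic field to the whole field.

## 2. Preliminaries

Let $\mathbb D$ be the Poincaré disc and let $\mathcal L$ be the group of its orientation-preserving isometries. We identify the ideal boundary $\mathbb S$ with $\mathbb R/\mathbb Z$ by means of the angle. Arcs are read counterclockwise, and $|I|$ is the length of an arc $I$. A *Fuchsian group* is any discrete subgroup of $\mathcal L$.

**2.1. Definition.** An orientation-preserving homeomorphism $f$ of $\mathbb S$ belongs to $\mathcal P(\Gamma)$ if $\mathbb S$ is a finite union of closed arcs on each of which $f$ coincides with an element of $\Gamma$. The *branch* of $f$ at $y$ is the element of $\Gamma$ that coincides with $f$ on a small arc $[y,y+\varepsilon]$. A *break* of $f$ is a point where the branch changes.

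The two branches that meet at a break agree there. Hence, every break is fixed by a nontrivial element of $\Gamma$.

We need the following standard facts about a Fuchsian group $\Gamma$. See [Bea] for the first three.

**(F1)** If $\Gamma$ is finitely generated and not cocompact, then either its limit set is not all of $\mathbb S$ or it contains a parabolic element.

**(F2)** A point $x\in\mathbb S$ outside the limit set has a neighbourhood $U$ in the closed disc such that $\gamma U\cap U=\varnothing$ for all $\gamma\in\Gamma$ with $\gamma x\ne x$. For a parabolic fixed point $x$, the same holds with $U$ a suitable horodisc at $x$.

**(F3)** If the limit set is $\mathbb S$, then, given two open arcs, some hyperbolic element of $\Gamma$ has its repeller in the first and its attractor in the second.

**(F4)** A cocompact group has no parabolic elements and has a torsion-free subgroup of finite index. Two torsion-free cocompact groups of the same genus are conjugate by an orientation-preserving homeomorphism of $\mathbb S$ (J. Nielsen).

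For a lift $F:\mathbb R\to\mathbb R$ of an orientation-preserving homeomorphism $f$ of $\mathbb S$, put $\operatorname{Rot}F:=\lim F^m(x)/m$. The rotation number $\operatorname{rot}f$ is the class of $\operatorname{Rot}F$ modulo $1$. It is rational exactly when $f$ has a periodic point. If $f$ preserves a probability measure $\mu$, then

$$\operatorname{rot}f\equiv\mu[x,fx)\pmod 1\qquad\text{for every }x\in\mathbb S.\tag{2.2}$$

Suppose that $f\in\mathcal P(\Gamma)$ has an irrational rotation number $\alpha=[0;a_1,a_2,\dots]$, and let $q_k$ be the denominators of the convergents of $\alpha$. We write $Df$ for the right derivative. The function $\log Df$ has finite total variation $V$. By Denjoy's theorem and Denjoy's inequality [Her, Chapter VI], $f$ is topologically conjugate to the rotation by $\alpha$ and

$$e^{-V}\le Df^{q_k}\le e^V.\tag{2.3}$$

Let $\theta_k$ be the distance from $q_k\alpha$ to $\mathbb Z$. For $k\ge2$, let $I_k(x)$ be the closed arc with ends $x$ and $f^{q_k}x$ that the conjugacy takes to an arc of length $\theta_k$. The well-known combinatorics of a rotation gives the following.

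**(R1)** The arcs $f^jI_k(x)$, $0\le j<q_{k+1}$, have disjoint interiors, and $|I_k(x)|\to0$.

**(R2)** The arcs $I_k(x)$ and $I_{k+1}(x)$ lie on opposite sides of $x$. Apart from the end points, the first return map to their union is $f^{q_{k+1}}$ on $I_k(x)$ and $f^{q_k}$ on $I_{k+1}(x)$.

**(R3)** An orbit of this return map visits $I_{k+1}(x)$ and $I_k(x)$ with frequencies whose ratio is $\theta_{k+1}/\theta_k=[0;a_{k+2},a_{k+3},\dots]$.

## 3. Branches of Return Maps

In the next two lemmas, $f\in\mathcal P(\Gamma)$ has an irrational rotation number and $x\in\mathbb S$ is arbitrary. Put

$$\delta_k:=|I_k(x)|,\qquad K_k:=I_k(f^{-q_k}x)\cup I_k(x).$$

Since $\theta_{k+1}<\theta_k$, the arc $K_k$ contains $I_{k+1}(x)$. A *$k$-branch* is the branch of $f^{q_k}$ or of $f^{q_{k+1}}$ at a point of $K_k$.

**3.1. Lemma.** *There is a constant $C$ such that, for all large $k$, a $k$-branch $\gamma$ taken at $y\in K_k$ satisfies*

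$$|y-x|\le C\delta_k,\qquad|\gamma y-x|\le C\delta_k,\qquad C^{-1}\le\gamma'(y)\le C,\qquad|\gamma''(y)|\le C/\delta_k.$$

**Proof.** Let $\gamma$ be a branch of $f^m$, where $m\in\{q_k,q_{k+1}\}$. By (2.3), the length of $I_k(f^{jq_k}x)$ lies between $e^{-|j|V}\delta_k$ and $e^{|j|V}\delta_k$. The points $x$, $y$, and $f^my$ belong to the union of the four consecutive arcs with $-2\le j\le1$. This gives the first two inequalities. The third is (2.3).

Write $\gamma=\gamma_{m-1}\dots\gamma_0$, where $\gamma_j$ is the branch of $f$ at $f^jy$. As $f$ has finitely many branches, $|\gamma_j''/\gamma_j'|\le M$ on $\mathbb S$ for some $M$ depending only on $f$. By the chain rule,

$$\left|\frac{\gamma''(y)}{\gamma'(y)}\right|=\left|\sum_{j=0}^{m-1}\frac{\gamma_j''}{\gamma_j'}(f^jy)\,Df^j(y)\right|\le M\sum_{j<q_{k+1}}Df^j(y).$$

Let $I$ be one of the two arcs forming $K_k$, chosen so that $y\in I$. For $z\in I$ and $j<q_{k+1}$, it follows from (R1) that

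$$\big|\log Df^j(y)-\log Df^j(z)\big|\le\sum_{i<j}\big|\log Df(f^iy)-\log Df(f^iz)\big|\le V.$$

Integrating over $z$, we get $Df^j(y)\le e^V|f^jI|/|I|$. The lengths $|f^jI|$, $j<q_{k+1}$, add up to at most $1$, and $|I|\ge e^{-V}\delta_k$. Therefore, $|\gamma''(y)|\le Me^{3V}/\delta_k$. ∎

Now pass to the upper half-plane, placing $x$ at $0$ and any other chosen point of $\mathbb S$ at $\infty$. Let $d_k\in\mathcal L$ be the dilation $t\mapsto\delta_kt$.

**3.2. Lemma.** *There is a compact subset of $\mathcal L$ that contains $d_k^{-1}\gamma d_k$ for all large $k$ and all $k$-branches $\gamma$.*

**Proof.** Near $x$, the new coordinate differs from the angle by a fixed smooth diffeomorphism. So, Lemma 3.1 remains valid in the new coordinate with a larger $C$. Put $\eta:=d_k^{-1}\gamma d_k$ and $p:=y/\delta_k$. The numbers $u:=\eta(p)$, $v:=\eta'(p)$, and $w:=\eta''(p)$ satisfy

$$|p|,\ |u|,\ |w|\le C,\qquad C^{-1}\le v\le C.$$

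A Möbius map is recovered from these data by the formula

$$\eta(t)=u+\frac{v\,(t-p)}{1-\frac w{2v}(t-p)},$$

which depends continuously on $(p,u,v,w)$. ∎

**3.3. Theorem.** *If the Fuchsian group $\Gamma$ is not cocompact, then every $f\in\mathcal P(\Gamma)$ has a periodic point.*

**Proof.** Replacing $\Gamma$ by the subgroup generated by the branches of $f$, we may suppose that $\Gamma$ is finitely generated. By (F1), there is a point $x$ that is outside the limit set or is a parabolic fixed point. Take $U$ as in (F2).

Suppose that $\operatorname{rot}f$ is irrational, and let $\gamma_k$ be the branch of $f^{q_k}$ at $x$. By Lemma 3.2, there is an $R$ such that, for all large $k$, the isometry $\gamma_k$ moves the point $z_k:=\sqrt{-1}\,\delta_k$ by a hyperbolic distance at most $R$.

The points $z_k$ tend to $x$ along a geodesic. So, in both cases of (F2), the ball of radius $R$ about $z_k$ lies in $U$ for large $k$. Then $\gamma_kU\cap U\ne\varnothing$, which implies $f^{q_k}x=\gamma_kx=x$. This contradicts the irrationality of $\operatorname{rot}f$. ∎

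**3.4. Theorem.** *Let $\Gamma$ be a Fuchsian group and let $f\in\mathcal P(\Gamma)$. Then $\operatorname{rot}f$ is rational or a quadratic irrational.*

**Proof.** Suppose that $\operatorname{rot}f$ is irrational. By Theorem 3.3, $\Gamma$ is cocompact. Since $f\notin\Gamma$, there is a break $x$ of $f$. It is fixed by a nontrivial $h\in\Gamma$, which is hyperbolic by (F4). Place $x$ at $0$ and the other fixed point of $h$ at $\infty$. Inverting $h$ if necessary, we have $h(t)=\kappa t$ with $0<\kappa<1$.

Choose a power $h_k$ of $h$ whose ratio lies between $\kappa\delta_k$ and $\delta_k$. The elements $d_k^{-1}h_k$ stay in a compact subset of $\mathcal L$. By Lemma 3.2, so do the elements $h_k^{-1}\gamma h_k$, where $k$ is large and $\gamma$ is a $k$-branch. But these belong to the discrete group $\Gamma$. Hence, they form a finite set $\Phi$.

Consider the rescaled return maps, that is, the ordered pairs

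$$\Big(h_k^{-1}f^{q_{k+1}}h_k\ \text{ on }\ h_k^{-1}I_k(x),\qquad h_k^{-1}f^{q_k}h_k\ \text{ on }\ h_k^{-1}I_{k+1}(x)\Big).$$

Each of the two intervals has one end at $0$ and the other in the finite set $\{\varphi(0)\mid\varphi\in\Phi\}$. Both maps are continuous and have all their branches in $\Phi$. Inside the intervals, a branch can change only at a point where two distinct elements of $\Phi$ agree, and there are finitely many such points.

So, there are finitely many possible pairs, and the same pair occurs for some $k<l$. By (R2) and (R3),

$$[0;a_{k+2},a_{k+3},\dots]=[0;a_{l+2},a_{l+3},\dots].$$

Thus, the continued fraction of $\operatorname{rot}f$ is eventually periodic. ∎

The outer billiard map about a compact convex polygon in $\mathbb D$ induces a homeomorphism of $\mathbb S$ whose branches are the reflections in the vertices [DoT]. Hence, we have the following.

**3.5. Corollary.** *Suppose that the reflections in the vertices of a convex polygon generate a discrete group. Then the rotation number of the outer billiard at infinity has degree at most $2$. It is rational unless the group is cocompact.* ∎

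## 4. Right-Angled Polygons

Let $\Pi\subset\mathbb D$ be a compact right-angled $n$-gon, $n\ge5$. Let $\ell_1,\dots,\ell_n$ be the geodesics containing its sides, listed counterclockwise, with indices modulo $n$. Denote by $s_i$ the reflection in $\ell_i$ and by $W$ the Coxeter group generated by the $s_i$'s. Fix a point $o$ inside $\Pi$. The word length in $W$ satisfies $|s_iw|=|w|-1$ whenever $\ell_i$ separates $wo$ from $o$ [Dav].

Let $A_i=(b_i,e_i)$ be the open arc that $\ell_i$ cuts off on the side opposite to $\Pi$. Only consecutive geodesics $\ell_i$ meet. So, the ends of these arcs appear in the cyclic order

$$\dots,\ b_i,\ e_{i-1},\ b_{i+1},\ e_i,\ b_{i+2},\ e_{i+1},\ \dots$$

The reflections $s_{i\pm1}$ preserve $A_i$ and interchange its ends.

**4.1. Definition.** The isometry $r_i:=s_is_{i+1}\in\mathcal L$ is the reflection in the vertex $\ell_i\cap\ell_{i+1}$. It maps $[b_i,b_{i+1}]$ onto $[e_i,e_{i+1}]$. Let $f_n$ be the homeomorphism of $\mathbb S$ that equals $r_i$ on $[b_i,b_{i+1}]$ for every $i$.

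For a regular polygon, $\operatorname{rot}f_n$ was found in [DoT]. We include a short computation based on S. J. Patterson's construction [Pat], applied to the word length.

**4.2. Lemma.** *There are a number $\lambda>1$ and a probability measure $\mu$ on $\mathbb S$ such that $\mu(s_iB)=\lambda\mu(B)$ for every $i$ and every Borel set $B\subset A_i$. The points $b_i$ and $e_i$ have measure zero.*

**Proof.** Let $c_k$ be the number of elements of length $k$ in $W$. Since $c_{k+l}\le c_kc_l$, the limit $\lambda:=\lim c_k^{1/k}$ exists and $c_k\ge\lambda^k$. The group $W$ has exponential growth, so $\lambda>1$.

For $0<z<1/\lambda$, let $\mu_z$ be the probability measure on the closed disc proportional to $\sum_{w\in W}z^{|w|}\delta_{wo}$, where $\delta_{wo}$ is the unit mass at $wo$. Let $\mu$ be a weak limit of such measures as $z\to1/\lambda$. The sum $\sum c_kz^k$ tends to infinity. Hence, $\mu$ is supported on $\mathbb S$.

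Let $\psi$ be a continuous function on the closed disc whose support lies strictly beyond $\ell_i$, as seen from $o$. The property of the word length recalled above gives

$$\int\psi\circ s_i\,d\mu_z=z^{-1}\int\psi\,d\mu_z.$$

Passing to the limit proves the first assertion.

Finally, $s_{i+1}$ sends $e_i\in A_{i+1}$ to $b_i$, and $s_{i-1}$ sends $b_i\in A_{i-1}$ to $e_i$. So, $\mu\{b_i\}=\lambda\mu\{e_i\}=\lambda^2\mu\{b_i\}$, and both masses vanish. ∎

**4.3. Proposition [DoT].** $\operatorname{rot}f_n=\dfrac{n-\sqrt{n(n-4)}}{2n}$.

**Proof.** Put $\alpha:=1/(1+\lambda)<1/2$. Up to two points of measure zero, $s_iA_i$ is the complement of $A_i$. Therefore, $\mu(A_i)=\alpha$.

The point $b_{i+1}$ divides $A_i$ into the arc $A_i\cap A_{i+1}$ and its image $(b_i,b_{i+1})$ under $s_{i+1}$. Hence,

$$\mu(b_i,b_{i+1})=\frac\lambda{1+\lambda}\,\alpha=\alpha(1-\alpha).$$

Summing over $i$, we get $n\alpha(1-\alpha)=1$. So, $\alpha$ is the number in the statement.

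Every Borel set $B\subset(b_i,b_{i+1})$ has the form $s_{i+1}B'$ with $B'\subset A_i\cap A_{i+1}$. Then $f_nB=s_iB'$, and both $B$ and $f_nB$ have measure $\lambda\mu(B')$. Thus, $f_n$ preserves $\mu$. By (2.2), $\operatorname{rot}f_n=\mu[b_i,e_i)=\alpha$. ∎

The $r_i$'s generate the Fuchsian group $H_n:=W\cap\mathcal L$, with the defining relations $r_i^2=1$ and $r_1\dots r_n=1$. For $n=2g+2$, the products of an even number of $r_i$'s form a torsion-free cocompact group $G_n$ of genus $g$ (see [Mac] or [ABG, Section 2]). Every branch of $f_n^2$ is a product of two $r_i$'s. Consequently,

$$f_n^2\in\mathcal P(G_n),\qquad\operatorname{rot}f_n^2=1-\sqrt{\frac{g-1}{g+1}}.$$

This number is irrational for every $g\ge2$, because $g^2-1$ is not a square.

**4.4. Corollary.** *Let $\Gamma$ be a cocompact Fuchsian group and let $d>1$ be a square-free integer. Then some element of $\mathcal P(\Gamma)$ has an irrational rotation number lying in $\mathbb Q(\sqrt d)$.*

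**Proof.** By (F4), $\Gamma$ contains a torsion-free cocompact subgroup of some genus $g_0\ge2$. Taking cyclic covers, we find in $\Gamma$ such subgroups of every genus $g>1$ with $g\equiv1\pmod{g_0-1}$.

Pell's equation for $d(g_0-1)^2$ provides positive integers $p,q$ such that $p^2-dq^2=1$ and $g_0-1$ divides $q$. Put $g:=1+2dq^2=2p^2-1$. Then $\Gamma$ has a torsion-free cocompact subgroup of genus $g$. By (F4), this subgroup is topologically conjugate to $G_{2g+2}$. The conjugacy takes $f_{2g+2}^2$ to an element of $\mathcal P(\Gamma)$ with rotation number

$$1-\sqrt{\frac{g-1}{g+1}}=1-\frac qp\sqrt d.\qquad∎$$

An orientation-preserving action on $\mathbb S$ of the fundamental group of a closed orientable surface of genus $g\ge2$ has Euler number at most $2g-2$ in absolute value [Woo]. By S. Matsumoto's theorem [Mat], in the case of equality there is a continuous monotone map of degree one that semiconjugates the action to any given Fuchsian action with the same Euler number.

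**4.5. Theorem.** *If the Fuchsian group $\Gamma$ is not cocompact, then every representation $\varrho$ of a closed orientable surface group of genus $g\ge2$ in $\mathcal P(\Gamma)$ has Euler number less than $2g-2$ in absolute value.*

**Proof.** Suppose the contrary and put $n:=2g+2$. Identify the surface group with $G_n$ so that the Euler numbers agree. Matsumoto's theorem gives a continuous monotone map $\psi:\mathbb S\to\mathbb S$ of degree one with $\psi\circ\varrho(\gamma)=\gamma\circ\psi$ for all $\gamma\in G_n$.

Let $y_1,\dots,y_m$ be the breaks of $f:=f_n^2$ in cyclic order, and let $\gamma_j$ be the branch of $f$ at $y_j$. Denote by $z_j$ the initial point of the possibly degenerate arc $\psi^{-1}(y_j)$. Both $\varrho(\gamma_{j-1})$ and $\varrho(\gamma_j)$ map this arc onto $\psi^{-1}(fy_j)$. So, both send $z_j$ to the initial point of the latter arc.

Therefore, the restrictions of the $\varrho(\gamma_j)$'s to the arcs $[z_j,z_{j+1}]$ fit together into a homeomorphism $\hat f\in\mathcal P(\Gamma)$ with $\psi\circ\hat f=f\circ\psi$. Its rotation number equals that of $f$ and is irrational. This contradicts Theorem 3.3. ∎

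S. Anan′in and E. C. Bento Gonçalves [ABG, Corollary 3.16] observed that five involutions in $\mathcal L$ with product $1$ always give a representation of maximal area, for a reason of parity. The same reason applies to homeomorphisms.

**4.6. Corollary.** *If the Fuchsian group $\Gamma$ is not cocompact, then no product of five elements of order $2$ in $\mathcal P(\Gamma)$ equals $1$.*

**Proof.** Five such elements would define an action of $H_5$. Each has a lift with translation number $1/2$, and the product of these lifts is the translation by an integer $k$. The orbifold Euler number of the action is $\pm(k-5/2)$.

Let $a,b$ be a basis of $(\mathbb Z/2)^2$. Send $r_1,r_2,r_3$ to $a$, $r_4$ to $b$, and $r_5$ to $a+b$. The kernel of this homomorphism is a surface group of genus $2$ and has index $4$ in $H_5$. Its action has Euler number $\pm(4k-10)\equiv2\pmod4$. By Theorem 4.5, this number should be less than $2$ in absolute value, which is impossible. ∎

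## 5. The Set of Rotation Numbers

Denote by $\mathcal R(\Gamma)\subset\mathbb R$ the set of the numbers $\operatorname{Rot}F$, where $F$ runs over all lifts of elements of $\mathcal P(\Gamma)$. Our main result is the following.

**5.1. Theorem.** *Let $\Gamma$ be a Fuchsian group.*

- *If $\Gamma$ is cocompact, then $\mathcal R(\Gamma)$ is the set of all real algebraic numbers of degree at most $2$.*
- *If $\Gamma$ is not cocompact, then $\mathcal R(\Gamma)\subset\mathbb Q$. Equality holds when the limit set of $\Gamma$ is $\mathbb S$, in particular when $\Gamma$ has finite covolume.*

It remains to show that $\mathcal R(\Gamma)$ is closed under division by positive integers. For this, we identify the circle with each of its finite covers by a map that is piecewise in $\Gamma$.

In the next two lemmas, the limit set of $\Gamma$ is $\mathbb S$. Let $\widetilde\Gamma$ be the group of all lifts to $\mathbb R$ of elements of $\Gamma$. It contains the translation $\tau:t\mapsto t+1$.

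A continuous function on an interval is *admissible* if every compact subinterval is a finite union of intervals on each of which the function coincides with an element of $\widetilde\Gamma$. Admissible functions are strictly increasing, and their compositions and inverses are admissible. Two distinct elements of $\widetilde\Gamma$ agree at only finitely many points of a compact interval. Hence, the maximum and the minimum of two admissible functions are admissible as well.

**5.2. Lemma.** *For every integer $m\ge1$, there is an admissible homeomorphism $u$ of $\mathbb R$ such that $u\tau=\tau^mu$.*

**Proof.** We first note that, for all $c<c'$ and all $y\in\mathbb R$, some $\gamma\in\widetilde\Gamma$ satisfies

$$\gamma(c)\le y,\qquad\gamma(c')\ge y+\tfrac12.\tag{5.3}$$

Indeed, we may suppose that $c'-c<1$. By (F3), there is a hyperbolic element of $\Gamma$ whose repeller lies in the projection of $(c,c')$ and whose attractor lies outside the projection of $[y,y+\frac12]$. A high power of it maps the first arc over the second. A suitable lift of this power satisfies (5.3).

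Put $c_j:=j/(2m)$ for $0\le j\le2m$. We construct, step by step, an admissible function $w$ on $[0,1]$ with $w(0)=0$ and $w(c_j)\ge j/2$. Suppose that $w$ is defined on $[0,c_j]$ and that $w(c_j)=\gamma_j(c_j)$ for some $\gamma_j\in\widetilde\Gamma$; we start with $\gamma_0:=\mathrm{id}$. Take $\gamma$ as in (5.3) for $c:=c_j$, $c':=c_{j+1}$, and $y:=w(c_j)$. Define

$$w:=\max(\gamma_j,\gamma)\quad\text{on }[c_j,c_{j+1}].$$

The extended function is continuous at $c_j$, and $w(c_{j+1})\ge w(c_j)+\frac12$. For $\gamma_{j+1}$, take whichever of $\gamma_j$ and $\gamma$ gives the maximum at $c_{j+1}$.

At the end, $w(1)\ge m$. So, $u:=\min(w,\tau^{m-1})$ is admissible on $[0,1]$, with $u(0)=0$ and $u(1)=m$. Extend it to $\mathbb R$ by the rule $u(t+1)=u(t)+m$. ∎

**5.4. Lemma.** *If $\alpha\in\mathcal R(\Gamma)$, then $\mathbb Q\alpha+\mathbb Q\subset\mathcal R(\Gamma)$.*

**Proof.** Let $\alpha=\operatorname{Rot}F$, where $F$ is a lift of an element of $\mathcal P(\Gamma)$. Given integers $a,b$ and $m\ge1$, take $u$ from Lemma 5.2 and put $E:=u^{-1}F^a\tau^bu$. This homeomorphism is admissible. It commutes with $\tau=u^{-1}\tau^mu$, so it is a lift of an element of $\mathcal P(\Gamma)$. The function $u^{-1}(t)-t/m$ is bounded. Hence,

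$$\operatorname{Rot}E=\frac{a\alpha+b}m.\qquad∎$$

**Proof of Theorem 5.1.** If the limit set is $\mathbb S$, then Lemma 5.4 with $\alpha=0$ shows that $\mathbb Q\subset\mathcal R(\Gamma)$. Together with Theorem 3.3, this proves the second assertion.

Let $\Gamma$ be cocompact. By Theorem 3.4, the elements of $\mathcal R(\Gamma)$ have degree at most $2$. Conversely, for every square-free $d>1$, Corollary 4.4 provides an irrational $\alpha\in\mathcal R(\Gamma)\cap\mathbb Q(\sqrt d)$. By Lemma 5.4, $\mathcal R(\Gamma)$ contains $\mathbb Q\alpha+\mathbb Q=\mathbb Q(\sqrt d)$. ∎

**5.5. Remark.** Discreteness cannot be dropped. Let $\Gamma\le\mathrm{PSL}_2\mathbb R$ be a finitely generated nonelementary group with algebraic matrix entries, and suppose that it is not discrete. Then $\Gamma$ is dense, and so is a torsion-free subgroup of finite index. Hence, $\Gamma$ contains an elliptic element of infinite order.

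The rotation number $\alpha$ of this element is irrational and $e^{2\pi\sqrt{-1}\,\alpha}$ is algebraic. By the Gelfond–Schneider theorem, $\alpha$ is transcendental. Thus, for finitely generated nonelementary groups with algebraic entries, the set $\mathcal R(\Gamma)$ detects both discreteness and cocompactness.
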